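\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Complete blow-up for sign-changing solutions of the\\
subcritical semilinear heat equation}
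\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baras and Cohen [J. Funct. Anal. 71 (1987), 142--174] showed that
nonnegative solutions of $u_t-\Delta u=|u|^{p-1}u$, with $p$ below the
Sobolev exponent, cannot be continued after blow-up: the solutions with
truncated nonlinearity tend to infinity. We remove the sign condition. In
every smooth bounded domain, and for every solution that blows up at a
finite time $T$, the truncated solutions diverge in measure at each time
$t>T$. The statement can fail at the Sobolev exponent. We also find the
rate of divergence and the limit equation. For bounded and sublinear
truncations the sign obeys a geometric law: just after $T$, the limit at a
point is $+\infty$ or $-\infty$ according to the sign of the geodesically
nearest blow-up point. At $p=1+2/d$ it follows that, for a generic datum in
$L^1$, the truncations of Brezis and Cazenave oscillate between $-\infty$
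and $+\infty$ at every point and every positive time.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\Omega$ is a smooth bounded connected open subset of $\R^d$,
$d\ge1$. We ask what becomes, after blow-up, of the real-valued solutions of
\begin{equation}\label{P}
\begin{cases}
 u_t-\Delta u=|u|^{p-1}u & \text{in }(0,T)\times\Omega,\\
 u=0 & \text{on }(0,T)\times\partial\Omega,\\
 u(0)=u_0 & \text{in }\Omega,
\end{cases}
\qquad p>1.
\end{equation}
A datum $u_0\in L^\infty(\Omega)$ determines a classical solution $u$ up to
a maximal time $T=\Tmax(u_0)$. The Sobolev exponent is $p_S:=(d+2)/(d-2)$
if $d\ge3$, and $p_S:=\infty$ if $d\le2$. The usual way to look beyond a
finite $T$ is to truncate the nonlinearity at a height $M_n\to\infty$.

\begin{definition}\label{def:g}
A function $g:\R\to\R$ is \emph{admissible} if it is odd, nondecreasing and
globally Lipschitz, $g(s)=s^p$ for $0\le s\le1$, and one of the following
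holds for some $\alpha>0$:
\begin{enumerate}
\item[(S)] $g(s)/s^q\to\alpha$ as $s\to+\infty$, for some $q\in[0,1)$;
\item[(L)] $g(s)-\alpha s$ is bounded.
\end{enumerate}
Given such a $g$ and a sequence $M_n\to\infty$, we put
$g_n(s):=M_n^p\,g(s/M_n)$ and denote by $U_n$ the global solution of
\begin{equation}\label{Pn}
\begin{cases}
 \partial_tU_n-\Delta U_n=g_n(U_n) & \text{in }(0,\infty)\times\Omega,\\
 U_n=0 & \text{on }(0,\infty)\times\partial\Omega,\\
 U_n(0)=u_0 & \text{in }\Omega .
\end{cases}
\end{equation}
\end{definition}

Both standard truncations are of this form. That of Brezis and Cazenave
\cite[Section~7.5]{BC96},
\begin{equation}\label{BC}
 g_n(s)=\min\{|s|^p,n\}\sign s,
\end{equation}
satisfies (S) with $q=0$, $\alpha=1$ and $M_n=n^{1/p}$. Replacing
$|s|^{p-1}s$ by its tangent lines for $|s|>M_n$ gives (L) with $\alpha=p$.

For $u_0\ge0$ and $p<p_S$, the theorem of Baras and Cohen \cite{BCo87}
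says that $U_n\to+\infty$ everywhere after $T$. This is called
\emph{complete blow-up}. Torebek \cite{To26a} recently obtained the
instantaneous version for suitable $0\le u_0\in L^1(\Omega)$ and $p=1+2/d$,
which answers Open Problem~5 of \cite{BC96}. These results rely on
positivity. The integrand in Duhamel's formula has a sign, so divergence in
one place forces divergence everywhere. The equation and the truncation
\eqref{BC}, however, are posed for data of either sign.

\medskip
\noindent\textbf{Question.}
\emph{Let $p<p_S$, and let $u$ be any solution of \eqref{P} with
$T<\infty$. Does $|U_n|$ tend to infinity after $T$? If so, where does
$U_n$ tend to $+\infty$, and where to $-\infty$?}

\medskip
Without positivity, $U_n$ need not be monotone in $n$, and no minimal
solution is available. Moreover $u$ may blow up to $+\infty$ and to
$-\infty$ at the same time. Duhamel's formula then contains two divergent
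terms of opposite sign, and they can cancel exactly: if $\Omega$ is
symmetric about a hyperplane and $u_0$ is odd, then every $U_n$ vanishes on
that hyperplane. The task is to show that cancellation never takes place on
a set of positive measure.

To state the results, put $\beta:=1/(p-1)$ and $\kappa:=\beta^\beta$. The
positive and negative blow-up sets are the compact sets
\[
 \Sigma_\pm:=\Big\{a\in\overline\Omega:\
 \limsup_{t\uparrow T,\ x\to a}\pm u(t,x)=\infty\Big\}.
\]
Blow-up is of \emph{type I} if, for some $K\ge1$,
\begin{equation}\label{typeI}
 \|u(t)\|_\infty\le K(T-t)^{-\beta}\qquad(0<t<T).
\end{equation}
We call $a\in\Omega$ a positive (negative) \emph{ODE point} if, as
$t\uparrow T$, the functions
\begin{equation}\label{resc}
 y\longmapsto(T-t)^\beta u\big(t,a+y\sqrt{T-t}\big)
\end{equation}
converge locally uniformly to $\kappa$ (to $-\kappa$).

Let $\delta_\Omega(x,y)$ be the infimum of the lengths of paths in $\Omega$
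from $x$ to $y$, extended to $\overline\Omega\times\overline\Omega$ by
continuity. Put
\[
 \delta_\pm(x):=\min_{a\in\Sigma_\pm}\delta_\Omega(x,a),
\]
with $\delta_\pm:=\infty$ if $\Sigma_\pm$ is empty. Finally, $S(t)$ is the
Dirichlet heat semigroup, and $\sign0:=0$.

\subsection{Main results}

In Theorems~\ref{thm:A}--\ref{thm:C}, $u_0\in L^\infty(\Omega)$ is any
datum with $T=\Tmax(u_0)<\infty$, and $g$ is admissible.

\begin{maintheorem}[Complete blow-up without a sign condition]\label{thm:A}
Let $1<p<p_S$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $t>T$ and every $N>0$,
 \[
  \lim_{n\to\infty}\big|\{x\in\Omega:\ |U_n(t,x)|\le N\}\big|=0 .
 \]
\item Every subsequence has a further subsequence with the following
 property. The set $(T,\infty)\times\Omega$ is the disjoint union of two
 open sets $Q_+$, $Q_-$ and a set all of whose time slices are Lebesgue
 null, and $U_n\to\pm\infty$ locally uniformly in $Q_\pm$.
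\item If $u$ is bounded below, then the whole sequence $U_n$ tends to
 $+\infty$ locally uniformly in $(T,\infty)\times\Omega$.
\end{enumerate}
\end{maintheorem}

We obtain Theorem~\ref{thm:A} by finding the size of $U_n$ and passing to
the limit after normalisation.

\begin{maintheorem}[Rate of divergence and limit equation]\label{thm:B}
Let $1<p<p_S$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Assume \textnormal{(S)} and put $A_n:=M_n^{(p-q)/(1-q)}$. Every
 subsequence of $U_n/A_n$ has a further subsequence that converges in
 $C([T,T'];C^1(\overline\Omega))$ for all $T'>T$. Every limit $V$ is a
 strong solution of
 \begin{equation}\label{limit}
  V_t-\Delta V=\alpha|V|^q\sign V\ \text{ in }(T,\infty)\times\Omega,
  \qquad V|_{\partial\Omega}=0,\qquad V(T)=0,
 \end{equation}
 and for every $t>T$ we have $V(t,x)\ne0$ for a.e.\ $x\in\Omega$.
\item Assume \textnormal{(L)}. There are numbers
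 $A_n(t)=\exp\big(\alpha(t-T)M_n^{p-1}+O(M_n^{(p-1)/2})\big)$ such that
 every subsequence of $U_n(t,x)/A_n(t)$ has a further subsequence that
 converges, locally uniformly in $(T,\infty)\times\Omega$, to $S(t-T)\nu$
 for a nonzero signed measure $\nu$ with compact support in $\Omega$.
\end{enumerate}
Part \textnormal{(a)} holds for every $p>1$, provided that blow-up is of
type I and $u$ has at least one ODE point.
\end{maintheorem}

For the truncation \eqref{BC} we have $A_n=n$, and the limit equation is
$V_t-\Delta V=\sign V$. The next theorem tells when the divergence reaches
a given point, and with which sign. It holds along the whole sequence.

\begin{maintheorem}[The nearest blow-up point decides the sign]\label{thm:C}
Let $1<p<p_S$ and $\eps_n:=M_n^{-(p-1)/2}$. There is $c_*\in[1,\infty)$,
depending only on $g$, such that the following holds for $x\in\Omega$ and
$\tau>0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
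\item If $c_*\tau<\min\{\delta_+(x),\delta_-(x)\}$, then
 $U_n(T+\eps_n\tau,x)\to\lim_{t\uparrow T}u(t,x)\in\R$.
\item Assume \textnormal{(S)}. If $\delta_+(x)<\delta_-(x)$ and
 $c_*\tau>\delta_+(x)$, there are $r,h,\theta>0$ such that, for large $n$,
 \[
  U_n(t,y)\ge\theta A_n(t-T)^{1/(1-q)}
  \qquad\text{for }y\in B_r(x),\quad T+\eps_n\tau\le t\le T+h .
 \]
 In particular $U_n(t,x)\to+\infty$ for $T<t\le T+h$. The same holds for
 $-U_n$, with $\delta_+$ and $\delta_-$ exchanged.
\end{enumerate}
\end{maintheorem}

Our last result concerns the setting of Open Problem~5 of \cite{BC96}, with
the sign of the datum left free. Problem \eqref{Pn} is globally well posed
in $L^1(\Omega)$, because $g_n$ is globally Lipschitz.

\begin{maincorollary}[Generic integrable data]\label{cor:D}
Let $p=1+2/d$, and let $g_n$ be given by \eqref{BC}. For all $u_0$ in a
dense $G_\delta$ subset of $L^1(\Omega)$,
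\[
 \limsup_{n\to\infty}U_n(t,x)=+\infty
 \quad\text{and}\quad
 \liminf_{n\to\infty}U_n(t,x)=-\infty
 \qquad\text{for all }t>0,\ x\in\Omega .
\]
\end{maincorollary}

\subsection{Comments on the main results}

\begin{remark}[On the range of $p$]
Theorem~\ref{thm:A} does not extend to $p\ge p_S$.

(1) If $p>p_S$ and $\Omega$ is convex, there are positive solutions that
blow up in finite time and continue as global weak solutions; see
\cite{GV97,CDZ07} and \cite[Section~28]{QS19}.

(2) If $p=p_S$ and $d=5$, then \cite[Theorem~1]{DMW19} gives a blow-up
solution which is the sum of a positive bubble, concentrating at one point,
and a function bounded by some $B$. Use the truncation \eqref{BC}. Since
$U_n=u$ up to a time tending to $T$, we have $U_n\ge-B-1$ on $[0,T]$ for
large $n$. Hence $g_n(U_n)\le|U_n|^{p-1}U_n$, so that $U_n\le u$ for $t<T$
and $|U_n(T)|\le B+1$. The $U_n$ are therefore uniformly bounded on a fixed
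interval $[T,T+h]$.
\end{remark}

\begin{remark}[On Theorem~\ref{thm:A}]
(1) Odd solutions show that the exceptional null set cannot be removed.

(2) For $u_0\ge0$, part (c) is the theorem of Baras and Cohen, with no
convexity assumption. This is the property called (CB) in \cite{To26a}; we
do not claim it as new.

(3) In the nonnegative theory all monotone truncations have the same limit.
Here Definition~\ref{def:g} is used in the proofs, and we make no claim
about other approximations.
\end{remark}

\begin{remark}[On Theorems~\ref{thm:B} and \ref{thm:C}]
(1) Problem \eqref{limit} has the zero solution. The key assertion of
Theorem~\ref{thm:B}(a) is that the truncations never select it.

(2) Theorem~\ref{thm:C} says that $V$ leaves zero with the sign pattern of
the geodesic Voronoi partition generated by $\Sigma_+$ and $\Sigma_-$. This
pattern is the same for all truncations of class (S), and it does not
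depend on the blow-up profiles. If $\Omega$ is convex, the undecided set
$\{\delta_+=\delta_-\}$ is null.

(3) When both $\Sigma_+$ and $\Sigma_-$ are nonempty, we do not know whether
$V$ is independent of the subsequence. For this reason
Theorem~\ref{thm:A}(a) is stated in measure.
\end{remark}

\subsection{Relation to the literature}

\emph{Complete blow-up.} After \cite{BCo87}, the theory for nonnegative
solutions was developed by Galaktionov and V\'azquez \cite{GV97} and Martel
\cite{Ma98}, among others; see \cite[Section~27]{QS19}, and \cite{To26a}
for integrable data. For solutions of arbitrary sign and $p<p_S$, Quittner
\cite{Qu03} proved that the energy tends to $-\infty$ at blow-up. This
excludes a continuation with finite nonincreasing energy, but it gives no
information on $U_n$ away from the blow-up set.

\emph{Thermal avalanche.} The work closest to Theorem~\ref{thm:C} is that
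of Quir\'os, Rossi and V\'azquez \cite{QRV04}. They analysed how truncations
of positive solutions become large just after blow-up. The idea of viewing
this process as a front for the rescaled truncated problem comes from their
paper. The minimal speed and the moving subsolutions that we use go back to
Aronson and Weinberger \cite{AW78}. What is added here is the competition
between fronts of opposite sign, and the analysis after they collide.

\emph{Behaviour before blow-up.} We use the description of type I blow-up
by Giga and Kohn \cite{GK85,GK89}. The type I bound for all $p<p_S$ and
solutions of either sign is due to Giga, Matsui and Sasayama \cite{GMS04} in
convex domains, and to Miura, Takahashi and Zhanpeisov \cite{MTZ25} in
general. Boundary blow-up in general domains was excluded by Hisa,
Takahashi and Zhanpeisov \cite{HTZ26} and by Torebek \cite{To26b}.

\emph{Sublinear unique continuation.} For elliptic equations this was
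established by Soave and Weth \cite{SW18} and by Soave and Terracini
\cite{ST18}, who also bounded the order of vanishing. Parabolic versions are
due to Banerjee and Manna \cite{BM20} and to Arya and Banerjee \cite{AB20}.
Lemma~\ref{lem:zero} belongs to this circle of results. We prove the form
that we need, using monotonicity formulas of the type introduced by Poon
\cite{Po96} and Weiss \cite{We99}.

We know of no earlier result that gives divergence of the truncated
solutions throughout the domain when $u$ blows up with both signs.

\subsection{Strategy of the proofs}

We follow $U_n$ through the time scales $\eps_n^2$, $\eps_n$ and $1$.

\emph{1. Ignition.} Near a positive ODE point, $u$ is bounded below
(Lemma~\ref{lem:onesided}). Within a time $O(\eps_n^2)$ of $T$, $U_n$
exceeds any given multiple of $M_n$ on a ball whose radius is any given
multiple of $\eps_n$.

\emph{2. Fronts.} This ball launches a front of speed $c_*/\eps_n$.
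Negative values cannot travel faster (Lemma~\ref{lem:upper}). Hence the
positive front reaches every point that is closer to $\Sigma_+$ than to
$\Sigma_-$ (Lemma~\ref{lem:arrival}).

\emph{3. Persistence.} In case (S), an established phase cannot be removed
quickly. In a time $\sigma$ the opposite phase advances by at most
$O(\sqrt\sigma)$, uniformly in $n$ (Lemma~\ref{lem:persist}). So the phase
survives for a time independent of $n$, and the limit $V$ is not zero.

\emph{4. No cancellation.} The energy of $V$ is then negative for all
$t>T$, so $V(t)\not\equiv0$. By unique continuation, $V(t)\ne0$ almost
everywhere (Lemma~\ref{lem:zero}).

In case (L), the last two steps are replaced by a linear argument.

\section{Preliminaries}

\subsection{Notation and constants}

We write $M=M_n$ and $\eps=\eps_n$, so that $M=\eps^{-2\beta}$ and
$M^p=M\eps^{-2}$. All estimates are meant for large $n$, with constants
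independent of $n$. The following quantities are fixed.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
symbol & definition & used in\\
\midrule
$L$ & Lipschitz constant of $g$ & Sections~\ref{sec:waves}--\ref{sec:AB}\\
$c_*$ & see Section~\ref{sec:waves} & Sections~\ref{sec:C}, \ref{sec:AB}\\
$k$ & $1/(1-q)$, so that $kq=k-1$ and $A_n=M\eps^{-2k}$ & case (S)\\
$\alpha_0,\ \alpha_1$ & $\inf_{s\ge1}g(s)/s^q>0$,\ \
 $\sup_{s>0}g(s)/s^q<\infty$ & case (S)\\
$\rho,\ \cL$ & $(4\pi)^{-d/2}e^{-|y|^2/4}$,\ \ $\Delta-\frac y2\cdot\nabla$
 & Lemmas~\ref{lem:onesided}, \ref{lem:zero}\\
\bottomrule
\end{tabular}
\end{center}
The norm of $L^m(\R^d,\rho\dd y)$ is $\|\cdot\|_{m,\rho}$. A \emph{strong
solution} belongs to the parabolic Sobolev space $W^{2,1}_m$ for every
$m<\infty$ on bounded time intervals, and satisfies the equation a.e.

Under \eqref{typeI}, put $t_n:=T-K^{p-1}\eps^2$. Then $|u|\le M$ up to time
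$t_n$, so $U_n=u$ on $[0,t_n]$. The function
\[
 W_n(\tau,x):=M^{-1}U_n(t_n+\eps\tau,x)
\]
vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{W}
 \eps\,\partial_\tau W_n-\eps^2\Delta W_n=g(W_n),\qquad
 |W_n(\tau,\cdot)|\le e^{L\tau/\eps}\qquad(\tau\ge0).
\end{equation}
Since $g$ is odd, each statement below has a counterpart for $-u$, which we
use freely.

\subsection{The solution before blow-up}

We quote three results. Item (a) is \cite[Theorem~1.1]{MTZ25}. Item (b) is
\cite[Theorem~1.1]{HTZ26}, and also \cite[Corollary~1.2]{To26b}. Given (a),
item (c) is the main theorem of \cite{GK85}, which is local in space.

\begin{theorem}\label{thm:known}
Let $1<p<p_S$, $u_0\in L^\infty(\Omega)$ and $T=\Tmax(u_0)<\infty$. Then:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \eqref{typeI} holds;
\item $\Sigma_+\cup\Sigma_-\subset\Omega$;
\item for every $a\in\Omega$, the functions \eqref{resc} converge locally
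 uniformly to one of the constants $0$, $\kappa$, $-\kappa$.
\end{enumerate}
\end{theorem}

We need a one-sided form of the nondegeneracy theorem of \cite{GK89}. Its
proof is the delayed smoothing argument of \cite{HV93,MS19}, applied to
$u^+$; see also \cite[Lemma~2.4]{To26b}.

\begin{lemma}\label{lem:onesided}
Let $p>1$, assume \eqref{typeI}, and let $a\in\Omega$. If the positive parts
of the functions \eqref{resc} tend to zero pointwise, then
$a\notin\Sigma_+$.
\end{lemma}

\begin{proof}
Extend $u^+$ by zero to $\R^d$. For $b\in\R^d$ and $s=-\log(T-t)$ put
$w(s,y):=(T-t)^\beta u^+(t,b+y\sqrt{T-t})$. Then $0\le w\le K$, and
$w_s\le\cL w-\beta w+w^p$ in the sense of distributions. In particular,
\begin{equation}\label{crude}
 w(s+\sigma)\le e^{K^{p-1}\sigma}e^{\sigma\cL}w(s)\qquad(\sigma\ge0).
\end{equation}
Let $s_*:=\log(2p-1)$. Nelson's inequality \cite{Ne73} gives
$\|e^{s_*\cL}f\|_{2p,\rho}\le\|f\|_{2,\rho}$, and therefore
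$\|w(s)^p\|_{2,\rho}\le C\|w(s-s_*)\|_{2,\rho}^p$.

Suppose that $\|w(s_0)\|_{2,\rho}<\eta$, and put
$Y(s):=e^{\beta(s-s_0)}\|w(s)\|_{2,\rho}$. Use \eqref{crude} on
$[s_0,s_0+s_*]$ and Duhamel's formula afterwards. Since $(p-1)\beta=1$,
\[
 Y(s)\le C\eta+C\Big(\int_{s_0}^\infty e^{-(\sigma-s_0)}\dd\sigma\Big)
 \sup_{[s_0,s]}Y^p\qquad(s\ge s_0),
\]
with $C=C(p,K)\ge1$. If $\eta=\eta(p,K)$ is small, a continuity argument
gives $Y\le2C\eta$. By Mehler's formula,
$(e^{\cL}f)(0)\le C'\|f\|_{2,\rho}$. Hence \eqref{crude} yields
$w(s+1,0)\le C''e^{-\beta(s-s_0)}$. That is, $u^+(t,b)$ is bounded for $t$
near $T$, uniformly among the $b$ for which $\|w(s_0)\|_{2,\rho}<\eta$.

By dominated convergence this condition holds for $b=a$ and some $s_0$. By
continuity it holds for all $b$ near $a$.
\end{proof}

Thus a positive ODE point lies in $\Sigma_+\setminus\Sigma_-$. Together with
Theorem~\ref{thm:known}, the lemma shows that for $p<p_S$
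\begin{equation}\label{Sigma}
\begin{gathered}
 \text{$\Sigma_+$ and $\Sigma_-$ are disjoint compact subsets of $\Omega$,
 not both empty,}\\
 \text{and they consist of the positive and the negative ODE points.}
\end{gathered}
\end{equation}

\subsection{Travelling waves}\label{sec:waves}

For $c>0$, a \emph{$c$-wave} is a positive, convex, nonincreasing function
$\phi\in C^2(\R)$ with
\[
 \phi(0)=1,\qquad \phi''+c\phi'+g(\phi)\le0 .
\]
Let $c_*$ be the infimum of those $c$ for which a $c$-wave exists. The
function $e^{-z}$ is a $(1+L)$-wave, so $c_*<\infty$. A $c$-wave is also a
$c'$-wave for $c'>c$, so there is one for every $c>c_*$.

A $c$-wave satisfies $-c\phi'\ge g(\phi)$, whence
\begin{equation}\label{tail}
 \phi(z)\le\big(1+(p-1)z/c\big)^{-\beta}\qquad(z\ge0).
\end{equation}
Moreover $\phi'+c\phi$ decreases to $0$. Hence $1\le-c\phi'(0)\le c^2$, and
so $c_*\ge1$.

\begin{lemma}\label{lem:wave}
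Let $0<c<c_*$. There are $z_1>0$ and $\phi\in C^2((-\infty,z_1])$, affine on
$(-\infty,0]$, such that
\[
 \phi'<0,\qquad\phi(0)>0>\phi(z_1),\qquad\phi''+c\phi'+g(\phi)\ge0 .
\]
\end{lemma}

\begin{proof}
For $A>1$ let $\phi_A(z):=A-g(A)z/c$ for $z\le0$. Continue $\phi_A$ to $z>0$
as the solution of $\phi''+c\phi'+g(\phi)=0$ with the same Cauchy data at
$0$. Then $\phi_A\in C^2(\R)$, and $\phi_A''+c\phi_A'+g(\phi_A)\ge0$ because
$g$ is nondecreasing. As long as $\phi_A>0$, the function $e^{cz}\phi_A'$
decreases. So if some $\phi_A$ has a zero, we may take $\phi=\phi_A$, with
$z_1$ slightly larger than the first zero.

Suppose instead that every $\phi_A$ is positive, hence decreasing. For $z>0$
we have $(e^{cz}\phi_A'')'=-e^{cz}(g(\phi_A))'\ge0$ a.e., and
$\phi_A''(0)=0$. So $\phi_A$ is convex. As above, it follows that
$\phi_A\to0$ at $+\infty$ and that $0<-\phi_A'\le c\phi_A$ on $[0,\infty)$.

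Let $\phi_A(z_A)=1$. Then $z_A\ge c^{-1}\log A$. The translates
$\phi_A(z_A+\cdot)$ solve the ODE on $[-z_A,\infty)$ and have bounded Cauchy
data at $0$. Along a sequence $A\to\infty$ they converge in
$C^2_{\rm loc}(\R)$ to a convex nonincreasing solution $\phi$, with
$\phi(0)=1$ and $\phi(z)\ge e^{-cz}$ for $z\ge0$. This is a $c$-wave,
contrary to $c<c_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

The four lemmas of this section hold for every $p>1$ under the assumption
\eqref{typeI}.

\subsection{Ahead of the front}

\begin{lemma}[Finite speed]\label{lem:upper}
Let $\cK$ be a compact subset of
$\{(\tau,x)\in[0,\infty)\times\overline\Omega:\ c_*\tau<\delta_+(x)\}$. Then
$W_n\le C\eps^\beta$ on $\cK$.
\end{lemma}

\begin{proof}
If $\Sigma_+=\emptyset$, then $u\le B$ for some $B>0$. Comparison with
$B+(B+1)^p(t-t_n)$ gives
\begin{equation}\label{short}
 U_n\le B+1\quad\text{on }[0,T+h]\times\Omega
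\end{equation}
for some $h>0$ independent of $n$, which is more than we need. So let
$\Sigma_+\ne\emptyset$.

Choose $c_*<c<c'$ and $\eta>0$ such that $\delta_+(x)-c'\tau\ge4\eta$ on
$\cK$. There is $D\in C^2(\overline\Omega)$ with
\[
 |\nabla D|\le1,\qquad|D-\delta_+|\le\eta .
\]
Indeed, $\delta_+$ is Lipschitz with $|\nabla\delta_+|\le1$ a.e. It suffices
to compose it with a map that is $C^1$-close to the identity and sends
$\overline\Omega$ into $\Omega$, to mollify, and to multiply by a constant
slightly smaller than $1$.

Let $B>0$ be an upper bound for $u$ on $[0,T)\times\{\delta_+\ge\eta\}$, let
$\phi$ be a $c$-wave, and put
\[
 \overline W:=\phi(z)+b,\qquad z:=\frac{D(x)-2\eta-c'\tau}\eps,\qquad
 b:=\frac{B+\tau}M .
\]
At $\tau=0$ we have $\phi(z)\ge1\ge W_n$ where $\delta_+\le\eta$, and
$b\ge W_n$ elsewhere. On $\partial\Omega$ we have $\overline W>0=W_n$.

Let $\theta:=(c'-c)/(2c)$. For large $n$ we have
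$c'+\eps\Delta D\ge(1+\theta)c$. Since $\phi''\ge0$,
\[
\begin{aligned}
 \eps\,\partial_\tau\overline W-\eps^2\Delta\overline W
 &=-(c'+\eps\Delta D)\phi'-|\nabla D|^2\phi''+\frac\eps M\\
 &\ge(1+\theta)\big(\phi''+g(\phi)\big)-\phi''+\frac\eps M
 \ge(1+\theta)g(\phi)+\frac\eps M .
\end{aligned}
\]
On the other hand, $g(\phi+b)\le(1+\theta)g(\phi)+C_\theta b^p$ for small
$b$. If $\phi\le\frac12$, this is an elementary inequality for $p$th powers.
If $\phi\ge\frac12$, it holds as soon as $Lb\le\theta2^{-p}$. For bounded
$\tau$ we have $b^p=O(\eps^2/M)$, so $\overline W$ is a supersolution of
\eqref{W} for large $n$.

Hence $W_n\le\overline W$. On $\cK$ we have $z\ge\eta/\eps$ and
$b=O(\eps^{2\beta})$, and \eqref{tail} finishes the proof.
\end{proof}

\subsection{Behind the front}

\begin{lemma}[Spreading in a ball]\label{lem:spread}
Let $0<c_0<c_*$. There are $H,\eta,\mu>0$, depending only on $c_0$, $g$ and
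$d$, with the following property. Let $\overline B_r(x_0)\subset\Omega$,
$0\le\tau_0<\tau_1$ and $c_0(\tau_1-\tau_0)+H\eps\le r$. Suppose that
\[
 W_n\ge-\eta\ \text{ on }[\tau_0,\tau_1]\times B_r(x_0),\qquad
 W_n(\tau_0,\cdot)\ge H\ \text{ on }B_{H\eps}(x_0).
\]
Then, for $\tau_0\le\tau\le\tau_1$ and $|x-x_0|\le c_0(\tau-\tau_0)$,
\[
 W_n(\tau,x)\ge\frac\mu\eps\big(c_0(\tau-\tau_0)-|x-x_0|\big).
\]
\end{lemma}

\begin{proof}
Fix $c\in(c_0,c_*)$, and take $\phi$ and $z_1$ from Lemma~\ref{lem:wave}.
Fix $\chi\in C^\infty(\R^d)$ with $\chi(y)=|y|$ for $|y|\ge1$ and
$0\le\chi\le1$ on $B_1$. Choose $R>0$ with $\Delta\chi\le(c-c_0)R$. Put
$H:=\max\{R+z_1,\phi(-R)\}$, $\eta:=-\phi(z_1)$, $\mu:=-\phi'(0)$, and
\[
 \underline W:=\phi(z),\qquad
 z:=R\,\chi\Big(\frac{x-x_0}{R\eps}\Big)-R-\frac{c_0(\tau-\tau_0)}\eps .
\]
We work in the region where $\tau_0\le\tau\le\tau_1$ and $z\le z_1$, that
is, $|x-x_0|\le c_0(\tau-\tau_0)+(R+z_1)\eps$.

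We have $|\nabla\chi|=1$ where $z>0$, and $\phi''=0$ where $z\le0$. Hence
\[
 \eps\,\partial_\tau\underline W-\eps^2\Delta\underline W
 =-\Big(c_0+\frac{\Delta\chi}R\Big)\phi'-\phi''
 \le-c\phi'-\phi''\le g(\underline W).
\]
At $\tau=\tau_0$ we have $\underline W\le\phi(-R)\le W_n$, and on the
lateral boundary $\underline W=-\eta\le W_n$. So $\underline W\le W_n$.
Finally $\eps z\le|x-x_0|-c_0(\tau-\tau_0)$, and $\phi(z)\ge-\mu z$ for
$z\le0$.
\end{proof}

\begin{lemma}[Arrival of the front]\label{lem:arrival}
Let $a$ be a positive ODE point, and let $x\in\Omega$ and $\tau>0$ satisfy
$\delta_\Omega(a,x)<c_*\tau<\delta_-(x)$. Then $W_n\to+\infty$ uniformly in
a neighbourhood of $(\tau,x)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a path ahead of the negative front.} There are $c_1\in(0,c_*)$
and a Lipschitz path $\gamma:[0,\tau]\to\Omega$ from $a$ to $x$ with speed
at most $c_1$. Along it,
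\[
 \delta_-(\gamma(s))\ge\delta_-(x)-c_1(\tau-s)>c_*s .
\]
So, for small $r>0$, the set
$\cK:=\bigcup_{0\le s\le\tau}[s,s+r]\times\overline B_r(\gamma(s))$ is a
compact subset of $\{(s,y)\in[0,\infty)\times\Omega:\ c_*s<\delta_-(y)\}$.
Fix $c_0\in(c_1,c_*)$, and take $H$ and $\eta$ from Lemma~\ref{lem:spread}.
Lemma~\ref{lem:upper}, applied to $-u$, gives $W_n\ge-\eta$ on $\cK$.

\emph{Step 2: ignition.} The functions
$\widetilde W_n(s,y):=W_n(\eps s,a+\eps y)$ solve
$\widetilde W_s-\Delta\widetilde W=g(\widetilde W)$ on domains that exhaust
$\R^d$, and $|\widetilde W_n|\le e^{Ls}$. Since $(T-t_n)^\beta=K/M$ and $a$
is a positive ODE point, $\widetilde W_n(0,\cdot)\to\kappa/K$ locally
uniformly. By parabolic estimates and uniqueness of bounded solutions of the
Cauchy problem, $\widetilde W_n$ converges locally uniformly to the solution
of
\[
 Y'=g(Y),\qquad Y(0)=\kappa/K .
\]
This solution tends to $+\infty$. So there is $s_0>0$ such that
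$W_n(\eps s_0,\cdot)\ge H$ on $B_{H\eps}(a)$ for large $n$.

\emph{Step 3: iteration.} Let $h:=\tau/N$, with the integer $N$ so large
that $2h\le r$ and $3c_0h\le r$. We claim that $W_n\to+\infty$ uniformly
near $(jh,\gamma(jh))$ for $1\le j\le N$. Note that
\[
 |\gamma((j+1)h)-\gamma(jh)|\le c_1h<c_0h .
\]
For $j=1$, apply Lemma~\ref{lem:spread} with $x_0=a$, $\tau_0=\eps s_0$ and
$\tau_1=2h$. To pass from $j$ to $j+1$, apply it with $x_0=\gamma(jh)$,
$\tau_0=jh$ and $\tau_1=(j+2)h$. The case $j=N$ is the lemma.
\end{proof}

\subsection{Persistence of a phase}

In this subsection we assume (S). The function $V_n:=U_n/A_n$ solves
\begin{equation}\label{Vn}
 \partial_tV_n-\Delta V_n=f_n(V_n),\qquad
 f_n(v):=\eps^{2kq}g(\eps^{-2k}v).
\end{equation}
The nonlinearity satisfies
\begin{equation}\label{fn}
 |f_n(v)|\le\alpha_1|v|^q\quad(v\ne0),\qquad
 f_n(v)\ge\alpha_0v^q\quad(v\ge\eps^{2k}).
\end{equation}
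Write $\sigma:=t-t_n$. Since $|V_n(t_n)|\le\eps^{2k}$, comparison with a
solution of $Y'=\alpha_1Y^q$ gives
\begin{equation}\label{Vup}
 |V_n|\le\big(\eps^2+\alpha_1\sigma/k\big)^k\qquad(\sigma\ge0).
\end{equation}

\begin{lemma}[Persistence]\label{lem:persist}
Suppose that $W_n\ge1$ for large $n$ in a fixed neighbourhood of
$(\tau_0,x_0)\in(0,\infty)\times\Omega$. Then there are $r,h,\theta>0$ such
that, for large $n$,
\[
 V_n\ge\theta\sigma^k\qquad
 \text{for }x\in B_r(x_0),\quad\eps\tau_0\le\sigma\le h .
\]
\end{lemma}

\begin{proof}
By \eqref{Vup} we have $|V_n|\le C_0\sigma^k$ for $\sigma\ge\eps\tau_0$,
where $C_0:=(1+\alpha_1)^k$.

\emph{Step 1: the phase reaches this size.} Choose $0<\tau_1<\tau_0$ and
$R>0$ such that $\overline B_{2R}(x_0)\subset\Omega$ and $W_n\ge1$ on
$[\tau_1,\tau_0]\times\overline B_{2R}(x_0)$. On the corresponding cylinder
$V_n\ge\eps^{2k}$. By \eqref{fn} and concavity, $Y:=V_n^{1/k}$ satisfies
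$Y_t-\Delta Y\ge\alpha_0/k$ there. For small $\eps$ the maximum principle
gives
\[
 Y\ge\frac{\alpha_0}{2k}(\sigma-\eps\tau_1)
 \Big(1-\frac{|x-x_0|^2}{4R^2}\Big).
\]
Hence there is $\theta>0$, independent of $n$, such that
\begin{equation}\label{start}
 V_n\ge\theta\sigma^k\quad\text{on }B_R(x_0)
 \quad\text{at }\sigma=\eps\tau_0 .
\end{equation}

\emph{Step 2: a slowly retreating barrier.} Decrease $\theta$ so that
$\theta(k+2d)\le\alpha_0(\theta/2)^q$. Then choose $\Lambda$ so large that
\begin{equation}\label{Lambda}
 \theta(\Lambda^2-1)\ge C_0,\qquad
 \theta(X-k-2d)\ge\alpha_1(\theta X)^q\quad\text{for all }X\ge\Lambda/2 .
\end{equation}
Both choices are possible because $q<1$. Let $h:=R^2/(4\Lambda^2)$. For
$x\in\overline B_R(x_0)$ and $\eps\tau_0\le\sigma\le h$ put
\[
 \xi:=\big(|x-x_0|-R+\Lambda\sqrt\sigma\big)_+,\qquad
 X:=\frac{\Lambda\xi}{\sqrt\sigma},\qquad
 \underline V:=\theta\sigma^{k-1}(\sigma-\xi^2).
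\]
Then $\xi=0$ on $B_{R/2}(x_0)$, $\xi\le\min\{|x-x_0|,\Lambda\sqrt\sigma\}$,
and $\underline V\in W^{2,1}_\infty$. We have $\partial_t(\xi^2)=X$ and
$\Delta(\xi^2)\le2d$ a.e. Since $k\ge1$,
\[
 \partial_t\underline V-\Delta\underline V\le\theta\sigma^{k-1}(k+2d-X)
 \qquad\text{a.e.}
\]
We check that the right-hand side is at most $f_n(\underline V)$.

If $X\le\Lambda/2$, then $\xi^2\le\sigma/4$. So
$\underline V\ge\theta\sigma^k/2\ge\eps^{2k}$ for large $n$, because
$\sigma\ge\eps\tau_0$. By \eqref{fn},
\[
 f_n(\underline V)\ge\alpha_0(\theta/2)^q\sigma^{k-1}
 \ge\theta\sigma^{k-1}(k+2d).
\]
If $X\ge\Lambda/2$, we use $\xi^2\le\sigma X$, which gives
$\underline V\ge-\theta\sigma^kX$. By \eqref{fn} and \eqref{Lambda},
\[
 f_n(\underline V)\ge-\alpha_1(\theta X)^q\sigma^{k-1}
 \ge\theta\sigma^{k-1}(k+2d-X).
\]

So $\underline V$ is a subsolution of \eqref{Vn}. It lies below $V_n$ at
$\sigma=\eps\tau_0$ by \eqref{start}. On $\partial B_R(x_0)$ we have
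$\underline V=-\theta(\Lambda^2-1)\sigma^k\le-C_0\sigma^k\le V_n$. As $f_n$
is Lipschitz, $V_n\ge\underline V$. The lemma follows with $r=R/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(a) and (b)}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(a)}]
Choose $\tau'>\tau$ and $r>0$ such that $\overline B_r(x)\subset\Omega$ and
$c_*\tau'<\min\{\delta_+,\delta_-\}$ on $\overline B_r(x)$. On this ball
$|u|\le B$ for some $B$. Let $\sigma:=t-t_n$. Lemma~\ref{lem:upper}, applied
to $\pm u$, gives $|U_n|\le CM\eps^\beta=C\eps^{-\beta}$ on the ball for
$0\le\sigma\le\eps\tau'$. Therefore $|g_n(U_n)|\le C'\eps^{-1}|U_n|$ there.

The function
\[
 \psi(t,y):=2\exp\Big(\frac\sigma\eps-\frac r{\sqrt{d\eps}}\Big)
 \sum_{i=1}^d\cosh\frac{y_i-x_i}{\sqrt\eps}
\]
is caloric, and $\psi\ge1$ on $\partial B_r(x)$. By comparison,
$|U_n|\le e^{C'\sigma/\eps}(B+M\psi)$. On the concentric ball of radius
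$r/(2\sqrt d)$, $M\psi$ tends to zero uniformly for
$0\le\sigma\le\eps\tau'$.

So the $U_n$ are uniformly bounded near $x$ up to time $t_n+\eps\tau'$, which
exceeds $T+\eps\tau$ for large $n$. Interior H\"older estimates give
$U_n(T+\eps\tau,x)-u(t_n,x)\to0$. They also show that $u(t,x)$ has a finite
limit as $t\uparrow T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(b)}]
Choose $\tau_0<\tau$ with $\delta_+(x)<c_*\tau_0<\delta_-(x)$, and
$a\in\Sigma_+$ with $\delta_\Omega(a,x)=\delta_+(x)$. By \eqref{Sigma}, $a$
is a positive ODE point. By Lemma~\ref{lem:arrival}, the hypothesis of
Lemma~\ref{lem:persist} holds at $(\tau_0,x)$. Since $t_n<T$ and $t_n\to T$,
that lemma gives the assertion, with $h/2$ in place of $h$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A}, \ref{thm:B} and
Corollary~\ref{cor:D}}\label{sec:AB}

\subsection{The zero set of the limit}

\begin{lemma}[Unique continuation]\label{lem:zero}
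Let $0\le q<1$, let $V$ be a strong solution of \eqref{limit}, and let
$t_0>T$. If $V(t_0,\cdot)$ vanishes on a set of positive measure, then it
vanishes identically.
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$ be a density point of $\{V(t_0,\cdot)=0\}$, and let
$r:=\frac13\dist(x_0,\partial\Omega)$. We show that $V(t_0,\cdot)=0$ on
$B_{r/2}(x_0)$. The set of density points is then nonempty, open and
relatively closed, so it is all of $\Omega$. We take $x_0=0$.

\emph{Step 1: $V(t_0,x)=o(|x|^{2k})$ as $x\to0$.} For $0<R\le R_0$, with
$R_0$ small, put
\[
 V_R(s,y):=R^{-2k}V(t_0+R^2s,Ry),\qquad
 \Theta(R):=\sup_{[-1,0]\times\overline B_1}|V_R| .
\]
Each $V_R$ solves the same equation as $V$.

Suppose that $\Theta$ is unbounded. Then there are $R_j\to0$ with
$\Theta(R_j)=\max_{[R_j,R_0]}\Theta\to\infty$. The functions
$v_j:=V_{R_j}/\Theta(R_j)$ have sup norm $1$ on $[-1,0]\times\overline B_1$.
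On $[-\ell^2,0]\times B_\ell$, for $1\le\ell\le R_0/R_j$, they satisfy
\[
 |v_j|\le\ell^{2k},\qquad
 |\partial_sv_j-\Delta v_j|\le\alpha\,\Theta(R_j)^{q-1}\ell^{2kq}.
\]
A subsequence converges locally uniformly on $(-\infty,0]\times\R^d$ to a
nonzero caloric function of polynomial growth, that is, to a nonzero caloric
polynomial. This polynomial vanishes at $s=0$, because $0$ is a density
point. By the heat equation all its time derivatives vanish at $s=0$, which
is absurd.

So $\Theta$ is bounded, and the functions $V_R(0,\cdot)$ are equicontinuous
on $\overline B_1$ for small $R$. By density again, they tend to zero
uniformly as $R\to0$.

\emph{Step 2: a family of monotonicity formulas.} Take
$\chi\in C_c^\infty(B_{2r})$ with $\chi=1$ on $B_r$, and put $v:=\chi V$.
Then
\[
 v_t-\Delta v=\alpha|v|^q\sign v+F\qquad\text{in }(T,t_0)\times\R^d,
\]
where $F$ is bounded and vanishes for $|x|<r$. For parameters $m\ge k$ and
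$a\in[0,1]$ put
\[
 \lambda:=t_0+a-t,\qquad s:=-\log\lambda,\qquad
 w(s,y):=\lambda^{-m}v(t,\sqrt\lambda\,y).
\]
With $F$ evaluated at $(t,\sqrt\lambda\,y)$, we have
\begin{equation}\label{w}
 w_s=\cL w+mw+\alpha\lambda^{1-m/k}|w|^q\sign w+\lambda^{1-m}F,\qquad
 \int(|F|+F^2)\rho\le Ce^{-r^2/(8\lambda)} .
\end{equation}
Define
\[
\begin{aligned}
 J(t)&:=\int|v(t,\sqrt\lambda\,y)|^{q+1}\rho\dd y,\\
 E_{m,a}(t)&:=\frac12\int\big(|\nabla w|^2-mw^2\big)\rho\dd y
 -\frac\alpha{q+1}\lambda^{1-2m}J(t).
\end{aligned}
\]
Note that $\lambda^{1-2m}J=\lambda^{1-m/k}\int|w|^{q+1}\rho$. Since $v$ has
compact support in $x$ and belongs to $W^{2,1}_2$, the function $E_{m,a}$ is
locally absolutely continuous where $\lambda>0$. By \eqref{w},
\[
 \frac{\mathrm dE_{m,a}}{\mathrm ds}
 =-\int w_s\big(w_s-\lambda^{1-m}F\big)\rho
 -\frac\alpha{q+1}\Big(\frac mk-1\Big)\lambda^{1-2m}J .
\]
Since $\mathrm ds=\mathrm dt/\lambda$, Young's inequality gives
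\begin{equation}\label{mono}
 \frac{\mathrm dE_{m,a}}{\mathrm dt}\le C\lambda^{1-2m}e^{-r^2/(8\lambda)}
 -\frac\alpha{q+1}\Big(\frac mk-1\Big)\lambda^{-2m}J,
\end{equation}
with $C$ independent of $m$ and $a$.

\emph{Step 3: vanishing to infinite order.} Let $m=k$ and $a>0$. At $t=t_0$
we have $w=a^{-k}v(t_0,\sqrt a\,y)$. By Step~1, this function is bounded by
$C|y|^{2k}$ and tends to zero pointwise as $a\to0$. Hence
$\liminf_{a\to0}E_{k,a}(t_0)\ge0$. Integrating \eqref{mono} over $(t,t_0)$
and letting $a\to0$, we obtain
\[
 E_{k,0}(t)\ge-\omega .
\]
From now on $a=0$, and $\omega$ denotes various nonnegative functions that
are $O(e^{-Ns})$ as $s\to\infty$, for every $N$.

Still with $m=k$, put
\[
 H:=\int w^2\rho,\qquad D:=\int|\nabla w|^2\rho-kH,\qquad
 I:=\alpha\int|w|^{q+1}\rho .
\]
Then $E_{k,0}=\frac12D-\frac1{q+1}I$, and \eqref{w} gives
$\frac12H'\le-D+I+\omega$, where $'=\mathrm d/\mathrm ds$. Therefore
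\begin{equation}\label{HDI}
 0\le I\le\frac{q+1}2D+\omega,\qquad D\ge-\omega,\qquad
 H'\le-(1-q)D+\omega .
\end{equation}
It follows that $H$ has a finite limit, and that $|D|+I$ is integrable near
$s=\infty$.

The embedding $H^1(\rho\dd y)\subset L^2(\rho\dd y)$ is compact. By Ehrling's
lemma, for every $N>0$ there is $C_N$ such that
\[
 NH\le D+C_NI^{2/(q+1)} .
\]
Using this along a sequence on which $|D|+I\to0$, we see that the limit of
$H$ is zero. Hence also $I\le\alpha H^{(q+1)/2}\to0$. As $2/(q+1)>1$, for
large $s$ we get from \eqref{HDI}
\[
 NH\le D+I\le2D+\omega,\qquad\text{and so}\qquad
 H'\le-\tfrac12(1-q)NH+\omega .
\]
Since $N$ is arbitrary, $H=O(e^{-Ns})$ for every $N$. Thus both
$\int v(t,\sqrt\lambda\,y)^2\rho\dd y$ and $J$ are $O(\lambda^N)$ for every
$N$.

\emph{Step 4: conclusion.} Let $m\ge2k$. Step~3 gives
$\liminf_{t\uparrow t_0}E_{m,0}(t)\ge0$, and $E_{m,0}(T)=0$ because $V(T)=0$.
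Integrating \eqref{mono}, we find
\begin{equation}\label{carleman}
 \int_0^{t_0-T}\lambda^{-2m}J\dd\lambda
 \le C_1\int_0^{t_0-T}\lambda^{-2m}e^{-r^2/(8\lambda)}\dd\lambda,
\end{equation}
with $C_1$ independent of $m$.

Suppose that $V(t_0,x_1)\ne0$ for some $x_1\in B_{r/2}$. By continuity there
are $c,\lambda_0>0$ such that $J\ge2c\,e^{-r^2/(16\lambda)}$ for
$0<\lambda<\lambda_0$. Decreasing $\lambda_0$, we may also assume that
$C_1e^{-r^2/(8\lambda)}\le c\,e^{-r^2/(16\lambda)}$ on this interval. Then
\eqref{carleman} gives
\[
 c\int_0^{\lambda_0}\Big(\frac{\lambda_0}\lambda\Big)^{2m}
 e^{-r^2/(16\lambda)}\dd\lambda\le C_1(t_0-T).
\]
The left-hand side tends to infinity with $m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textnormal{(a)}]
We assume only that $p>1$, that \eqref{typeI} holds, and that there is an
ODE point $a$. For $p<p_S$ this follows from Theorem~\ref{thm:known} and
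\eqref{Sigma}. By symmetry, we may take $a$ to be positive.

\emph{Step 1: compactness.} We have $|V_n|\le\eps^{2k}$ for $t\le t_n$. By
\eqref{fn} and \eqref{Vup}, $V_n$ and $f_n(V_n)$ are uniformly bounded on
bounded time intervals. Also $V_n(T/2)=u(T/2)/A_n$. The parabolic $L^m$
estimates therefore bound $V_n$ in $W^{2,1}_m((T/2,T')\times\Omega)$ for all
$m,T'<\infty$. This gives the stated compactness, and every limit $V$
vanishes for $t\le T$.

Where $V\ne0$, condition (S) gives $f_n(V_n)\to\alpha|V|^q\sign V$ pointwise
and boundedly. On $\{V=0\}$, the weak derivatives $V_t$ and $D^2V$ vanish
a.e. So $V$ is a strong solution of \eqref{limit}.

\emph{Step 2: $V$ leaves zero at once.} By Lemma~\ref{lem:onesided},
$\delta_-(a)>0$. Apply Lemmas~\ref{lem:arrival} and \ref{lem:persist} at
$(\tau_0,a)$, where $0<c_*\tau_0<\delta_-(a)$. In the limit,
\begin{equation}\label{nonzero}
 V(t,a)\ge\theta(t-T)^k\qquad(T<t<T+h).
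\end{equation}

\emph{Step 3: $V$ never returns to zero.} Multiplying \eqref{limit} by $V_t$
gives, for $t>T$,
\[
 \int_\Omega\Big(\frac12|\nabla V(t)|^2-\frac\alpha{q+1}|V(t)|^{q+1}\Big)
 =-\int_T^t\!\!\int_\Omega V_t^2 .
\]
The right-hand side is negative by \eqref{nonzero}. So $V(t)\not\equiv0$,
and Lemma~\ref{lem:zero} shows that $V(t)\ne0$ a.e.\ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textnormal{(b)}]
By \eqref{Sigma} there is $\tau_0>0$ such that the compact sets
$\cK_\pm:=\{\delta_\pm\le2c_*\tau_0\}$ are disjoint and lie in $\Omega$. Put
\[
 \psi_n:=W_n(\tau_0,\cdot),\qquad m_n:=\|\psi_n\|_{L^1(\Omega)},\qquad
 t_n':=t_n+\eps\tau_0 .
\]
By Lemma~\ref{lem:upper}, the positive and negative parts satisfy
$\psi_n^\pm\le1$ outside $\cK_\pm$. By Lemma~\ref{lem:arrival}, applied with
$x=a$ at a point of $\Sigma_+\cup\Sigma_-$, we have $m_n\to\infty$.

Every subsequence therefore has a further subsequence along which
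$\psi_n^\pm/m_n$ converge narrowly to nonnegative measures $\nu_\pm$,
supported in $\cK_\pm$ and with masses adding up to $1$. The supports are
disjoint, so $\nu:=\nu_+-\nu_-\ne0$.

The function $Z_n:=M^{-1}e^{-\alpha(t-t_n')/\eps^2}U_n$ satisfies
$Z_n(t_n')=\psi_n$. By (L),
\[
 |\partial_tZ_n-\Delta Z_n|\le C\eps^{-2}e^{-\alpha(t-t_n')/\eps^2}.
\]
Hence $|Z_n(t)-S(t-t_n')\psi_n|\le C/\alpha$ for $t\ge t_n'$. Put
$A_n(t):=Mm_ne^{\alpha(t-t_n')/\eps^2}$. Dividing by $m_n$, we obtain
$U_n(t)/A_n(t)\to S(t-T)\nu$ locally uniformly in $(T,\infty)\times\Omega$.
Finally, $1\le m_n\le|\Omega|e^{L\tau_0/\eps}$ by \eqref{W}, and
$t_n'=T+O(\eps)$. So $\log A_n(t)=\alpha(t-T)\eps^{-2}+O(\eps^{-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textnormal{(a)} and
\textnormal{(b)}]
Take a subsequence as in Theorem~\ref{thm:B}. In case (L) put
$V(t):=S(t-T)\nu$. For $t>T$ this function is real analytic in
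$x\in\Omega$. It is not identically zero, since otherwise $\nu$ would
annihilate every Dirichlet eigenfunction.

So in both cases $V$ is continuous for $t>T$, and $\{V(t,\cdot)=0\}$ is null
for every $t>T$. The normalising factors tend to infinity, so (b) holds with
$Q_\pm:=\{\pm V>0\}$.

Now fix $t>T$. By (b), every subsequence has a further subsequence along
which $|U_n(t,\cdot)|\to\infty$ a.e. As $|\Omega|<\infty$, this gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textnormal{(c)}]
Here $\Sigma_-=\emptyset$, and it suffices to show that every limit $V$ is
positive in $(T,\infty)\times\Omega$. In case (L) this is clear, because
$\nu_-=0$.

In case (S), \eqref{short} for $-u$ shows that $V\ge0$ on $[T,T+h]$. So $V$
is a supersolution of the heat equation there, and $V(T+h/2)\not\equiv0$. By
Hopf's lemma, for some $c>0$,
\[
 V(T+h)\ge S(h/2)V(T+h/2)\ge c\dist(\cdot,\partial\Omega).
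\]
The convergence in $C^1(\overline\Omega)$ gives $U_n(T+h)\ge0$ for large $n$
in the subsequence. These $U_n$ remain nonnegative afterwards. Hence $V\ge0$
for all $t>T$, and $V>0$ by the strong maximum principle.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:D}}

We use the following consequence of the concentration estimate of Torebek
\cite[Section~1.2]{To26a}. For $p=1+2/d$ there are data
$0\le w_0\in C_c^\infty(\Omega)$ for which both $\|w_0\|_{L^1}$ and
$\Tmax(w_0)$ are as small as we wish.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
For $j\ge1$ let
$\cK_j:=[1/j,j]\times\{x\in\Omega:\ \dist(x,\partial\Omega)\ge1/j\}$, and
\[
 \mathcal O_j^\pm:=\big\{u_0\in L^1(\Omega):\ \text{there is }n\ge j
 \text{ with }\pm U_n>j\text{ on }\cK_j\big\}.
\]
Every datum that lies in all the sets $\mathcal O_j^\pm$ has the stated
property. By Baire's theorem and symmetry, it suffices to show that
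$\mathcal O_j^+$ is open and dense.

For fixed $n$, two solutions of \eqref{Pn} satisfy
$|U_n(t)-\widetilde U_n(t)|\le e^{Lt/\eps^2}S(t)|u_0-\widetilde u_0|$. So
$u_0\mapsto U_n$ is continuous from $L^1(\Omega)$ to $C(\cK_j)$, and
$\mathcal O_j^+$ is open.

For density, let $v_0\in L^\infty(\Omega)$, with solution $v$. Take $w_0$ as
above, small in $L^1$ and with $\Tmax(w_0)<\min\{1/j,\Tmax(v_0)\}$. Let $u$
be the solution with datum $u_0:=v_0+2w_0$. Then $Y:=(u-v)/2$ is
nonnegative. For $f(s):=|s|^{p-1}s$ and $y\ge0$, the function
$s\mapsto f(s+2y)-f(s)$ attains its minimum $2y^p$ at $s=-y$. Hence
\[
 Y_t-\Delta Y\ge Y^p,\qquad Y(0)=w_0 .
\]
By comparison, $\Tmax(u_0)\le\Tmax(w_0)<1/j$. Moreover $u\ge v$, so $u$ is
bounded below. Since $1+2/d<p_S$, Theorem~\ref{thm:A}(c) gives
$U_n\to+\infty$ uniformly on $\cK_j$. Thus $u_0\in\mathcal O_j^+$, and such
data are dense in $L^1(\Omega)$.
\end{proof}

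\begin{thebibliography}{99}
\small

\bibitem{AW78} D. G. Aronson and H. F. Weinberger, Multidimensional
nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30
(1978), 33--76.

\bibitem{AB20} V. Arya and A. Banerjee, Strong backward uniqueness for
sublinear parabolic equations, arXiv:2004.12572.

\bibitem{BM20} A. Banerjee and R. Manna, Space like strong unique
continuation for sublinear parabolic equations, arXiv:1812.10246.

\bibitem{BCo87} P. Baras and L. Cohen, Complete blow-up after $T_{\max}$ for
the solution of a semilinear heat equation, \emph{J. Funct. Anal.} 71
(1987), 142--174.

\bibitem{BC96} H. Brezis and T. Cazenave, A nonlinear heat equation with
singular initial data, \emph{J. Anal. Math.} 68 (1996), 277--304.

\bibitem{CDZ07} K.-S. Chou, S.-Z. Du and G.-F. Zheng, On partial regularity
of the borderline solution of semilinear parabolic problems, \emph{Calc.
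Var. Partial Differential Equations} 30 (2007), 251--275.

\bibitem{DMW19} M. del Pino, M. Musso and J. Wei, Type II blow-up in the
5-dimensional energy critical heat equation, \emph{Acta Math. Sin. (Engl.
Ser.)} 35 (2019), 1027--1042; arXiv:1808.10637.

\bibitem{GV97} V. A. Galaktionov and J. L. V\'azquez, Continuation of blowup
solutions of nonlinear heat equations in several space dimensions,
\emph{Comm. Pure Appl. Math.} 50 (1997), 1--67.

\bibitem{GK85} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up
of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985),
297--319.

\bibitem{GK89} Y. Giga and R. V. Kohn, Nondegeneracy of blowup for
semilinear heat equations, \emph{Comm. Pure Appl. Math.} 42 (1989),
845--884.

\bibitem{GMS04} Y. Giga, S. Matsui and S. Sasayama, On blow-up rate for
sign-changing solutions in a convex domain, \emph{Math. Methods Appl. Sci.}
27 (2004), 1771--1782.

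\bibitem{HV93} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up behaviour of
one-dimensional semilinear parabolic equations, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 131--189.

\bibitem{HTZ26} K. Hisa, J. Takahashi and E. Zhanpeisov, A note on boundary
blow-up for the subcritical semilinear heat equation, arXiv:2612.26875.

\bibitem{Ma98} Y. Martel, Complete blow up and global behaviour of solutions
of $u_t-\Delta u=g(u)$, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 15 (1998), 687--723.

\bibitem{MTZ25} H. Miura, J. Takahashi and E. Zhanpeisov, Blow-up rate for
the subcritical semilinear heat equation in non-convex domains,
arXiv:2510.17229.

\bibitem{MS19} N. Mizoguchi and Ph. Souplet, Optimal condition for blow-up
of the critical $L^q$ norm for the semilinear heat equation, \emph{Adv.
Math.} 355 (2019), 106763.

\bibitem{Ne73} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12
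(1973), 211--227.

\bibitem{Po96} C.-C. Poon, Unique continuation for parabolic equations,
\emph{Comm. Partial Differential Equations} 21 (1996), 521--539.

\bibitem{QRV04} F. Quir\'os, J. D. Rossi and J. L. V\'azquez, Thermal
avalanche for blowup solutions of semilinear heat equations, \emph{Comm.
Pure Appl. Math.} 57 (2004), 59--98.

\bibitem{Qu03} P. Quittner, Continuity of the blow-up time and a priori
bounds for solutions in superlinear parabolic problems, \emph{Houston J.
Math.} 29 (2003), 757--799.

\bibitem{QS19} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic
Problems}, 2nd ed., Birkh\"auser, Cham, 2019.

\bibitem{ST18} N. Soave and S. Terracini, The nodal set of solutions to some
elliptic problems: sublinear equations, and unstable two-phase membrane
problem, arXiv:1802.02089.

\bibitem{SW18} N. Soave and T. Weth, The unique continuation property of
sublinear equations, arXiv:1707.07463.

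\bibitem{To26a} B. T. Torebek, Instantaneous complete blow-up for the doubly
critical semilinear heat equation, arXiv:2611.36014.

\bibitem{To26b} B. T. Torebek, Absence of type I boundary blow-up for
semilinear heat equations in general domains, arXiv:2612.26892.

\bibitem{We99} G. S. Weiss, Self-similar blow-up and Hausdorff dimension
estimates for a class of parabolic free boundary problems, \emph{SIAM J.
Math. Anal.} 30 (1999), 623--644.

\end{thebibliography}

\end{document}
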